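\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[authoryear]{natbib}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cond}[1]{$\boldsymbol{A_{#1}}$}

\title{A short proof of posterior contraction for sieve priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arbel, Gayraud and Rousseau on the rate of contraction of the posterior under a sieve prior. The denominator of the posterior is never estimated. It cancels after a change of measure made at one parameter value at a time, and the theorem reduces to elementary bounds on coordinates and on single likelihood ratios. The proof keeps the rate and the polynomial bound on the expected posterior mass, and it dispenses with the lower bound on the prior scales. It also isolates a condition on the prior on the dimension which the original proof uses but the original statement omits. An example shows that the statement is false without it.
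\end{abstract}

\section{Introduction}

Much of the frequentist theory of nonparametric Bayesian procedures rests on the contraction theorems of \citet{GGV}, \citet{SW} and \citet{GV}. For series priors with a random number of terms, studied earlier by \citet{Zhao}, this theory was turned into a single statement by \citet{AGR}, referred to as AGR below. Their Theorem~1 applies to density estimation, regression, autoregression and white noise, and gives adaptation to unknown smoothness up to logarithmic factors. That theorem is the subject of this note.

Observations $X^n$ have law $P_{\bt}$, with density $p_{\bt}$ relative to a $\sigma$-finite measure $\mu$, where $\bt\in\Theta\subseteq\R^{\mathbb N}$. A \emph{sieve prior} $\Pi$ is the law of the sequence
\begin{equation}\label{eq:prior}
\theta_j=\tau_jY_j\,\ind(j\le k),\qquad j\ge1,
\end{equation}
where $k\sim\pi$ is a positive integer, the $Y_j$ have density $g$, all these variables are independent, and the scales $\tau_j$ are positive. In the \emph{truncated} version, the law given $k$ is further conditioned on $\sum_j|\theta_j|\le r_1$. The prior may depend on $n$. The posterior is determined by Bayes' formula,
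\begin{equation}\label{eq:bayes}
\Pi(S|x)\int_\Theta p_{\bt}(x)\,d\Pi(\bt)=\int_S p_{\bt}(x)\,d\Pi(\bt).
\end{equation}

The proof in AGR treats the posterior as a ratio. It places a Euclidean ball inside a Kullback-Leibler neighbourhood, integrates the prior over that ball and over the complement of a larger one, and compares $l^\alpha$ and $l^2$ norms in two cases for each integral. It then quotes Lemma~10 of \citet{GV} to bound the denominator from below. \citet{SG} make the prior estimates shorter, under somewhat different assumptions, but conclude with a general theorem of \citet{GV} which contains the same bound on the denominator. A bound of this kind also appears in the streamlined accounts of \citet{Jiang} and \citet{Castillo}. Fractional posteriors admit arguments without tests \citep{BPY,NWA}, but those arguments do not apply to (\ref{eq:bayes}).

Our proof makes two changes. First, we apply the test under the true law, and only then change measure to a single $P_{\bt}$. Averaging over $\bt$ produces the left-hand side of (\ref{eq:bayes}), so the denominator cancels. This is Lemma~\ref{lem:main}, whose proof is two displays. It replaces the bound on the denominator, the Kullback-Leibler neighbourhood of the truth and the general contraction theorem. Second, we do all computations on the prior with boxes in the variables $Y_j$. No volume of a ball and no $l^\alpha$ norm comparison is then needed, and one assumption of AGR disappears.

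The idea of passing from the prior predictive law to the true law is not ours. Le Cam did so at the price of a total variation term \citep[see][Section 2.3]{Kleijn}. The closest work is that of \citet{Kleijn}, who replaced this term by \emph{remote contiguity} and gave a criterion for it in terms of individual likelihood ratios. Lemma~\ref{lem:main} is a finite-sample form of his principle. It takes the error of the first kind under the true law, rather than under a local prior mixture, so the tests assumed in AGR can be used as they stand. A change of measure towards an approximating parameter is also used by \citet{Han}, under exponential moment conditions. Taking the maximum of local tests over a cover is the classical device of Le Cam and Birg\'e, and the coordinatewise bound on the prior tail is as in \citet{SG}.

Section~\ref{sec:general} gives the assumptions and the theorem. Section~\ref{sec:counter} shows that a condition left implicit in AGR cannot be dropped. The proofs are in the Appendix. They quote one outside fact, Potter's inequality for slowly varying functions.

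\subsection*{Notations}
The index $n$ is dropped from laws, densities and expectations. The true parameter is $\bt_0$, and $P_0$, $p_0$, $\E_0$ refer to it. We identify $\Theta_k=\R^k$ with the sequences that vanish after the $k$th entry. The projection of $\bt_0$ on $\Theta_k$ is $\bt_{0k}$, with density $p_{0k}$. The loss is a semimetric $d_n$. The maps $(\bt,x)\mapsto p_{\bt}(x)$ and $d_n(\,\cdot\,,\bt_0)$ are measurable, and a test is a measurable function of $X^n$ with values in $[0,1]$. For densities $p$ and $q$, let $K(p,q)=\int p\log(p/q)\,d\mu$. Numbered statements of AGR and sections of \citet{Kleijn} refer to the arXiv versions.

\section{General case}\label{sec:general}

Let $\epsilon_n\to0$ with $n\epsilon_n^2/\log n\to\infty$. Let $L$ be a positive slowly varying function with $L\le\log$ for large arguments. For constants $j_0>0$, $M_0>1$ and $Q>0$, set
\begin{gather*}
u_n=n\epsilon_n^2,\qquad v_n=\frac{\log n}{L(n)}\,u_n,\qquad
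j_n=\Big\lfloor\frac{j_0u_n}{\log n}\Big\rfloor,\qquad
k_n=\Big\lfloor \frac{M_0j_n\log n}{L(n)}\Big\rfloor,\\
\Theta_{k_n}(Q)=\{\bt\in\Theta_{k_n}:\|\bt\|_2\le n^Q\},\qquad
\Sc_n(M)=\{\bt: n\,d_n^2(\bt,\bt_0)\ge Mv_n\}.
\end{gather*}

\subsection{Assumptions}

The following are the conditions of AGR, with their divergences written out as expectations. They are required for large $n$, with constants that do not depend on $n$.

\medskip
\cond1 \textbf{Approximation.} For some $m>0$, the variable $Z=\log(p_0/p_{0j_n})$ satisfies
\[
\E_0Z\le u_n,\qquad \E_0|Z-\E_0Z|^m\le u_n^{m/2}.
\]

\cond2 \textbf{Local comparison.} There is $H_1>0$ such that, for every $\bt$ in
\[
\Ac_n=\{\bt\in\Theta_{j_n}:\|\bt-\bt_{0j_n}\|_2\le n^{-H_1}\},
\]
the variable $Z_{\bt}=\log(p_{0j_n}/p_{\bt})$ and the number $\kappa_{\bt}=K(p_{0j_n},p_{\bt})$ satisfy
\[
\E_0|Z_{\bt}|\le u_n,\qquad \E_0|Z_{\bt}-\kappa_{\bt}|^m\le u_n^{m/2}.
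\]

\cond3 \textbf{Regularity of the loss.} There are $D_0,D_1\ge0$ and $D_2>0$ such that
\[
d_n(\bt,\bt')\le D_0k_n^{D_1}\|\bt-\bt'\|_2^{D_2},\qquad \bt,\bt'\in\Theta_{k_n}(Q).
\]

\cond4 \textbf{Tests.} There are $c_1>0$ and $0<\zeta<1$ such that each $\bt_1\in\Theta_{k_n}(Q)$ has a test $\phi_{\bt_1}$ for which, with $r=d_n(\bt_0,\bt_1)$,
\[
\E_0\phi_{\bt_1}\le e^{-c_1nr^2},\qquad
\sup_{d_n(\bt,\bt_1)<\zeta r}\E_{\bt}(1-\phi_{\bt_1})\le e^{-c_1nr^2}.
\]

\cond5 \textbf{Prior.} There are positive constants $a,b,\alpha,\tau_0,G_1,\dots,G_5$ such that, for all $k$ beyond a fixed value and all $y\in\R$,
\begin{gather*}
e^{-akL(k)}\le\pi(k)\le e^{-bkL(k)},\qquad
G_1e^{-G_2|y|^\alpha}\le g(y)\le G_3e^{-G_4|y|^\alpha},\\
\sup_j\tau_j\le\tau_0,\qquad
\sum_{j\le j_n}|\theta_{0j}/\tau_j|^\alpha\le G_5\,j_n\log n.
\end{gather*}
For the truncated prior, $r_1\ge2\sum_{j\le j_n}|\theta_{0j}|$.

\begin{rem}\noindent
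\begin{itemize}
\item AGR also assume that $\min_{j\le k_n}\tau_j\ge n^{-H_2}$ for some $H_2$. We do not need this.
\item The choices $D_2>0$ and $r_1\ge2\sum_{j\le j_n}|\theta_{0j}|$ are made in the proofs of their Lemmas 1 and 3. The constants $Q$ and $M_0$ are taken large in their Lemma~2. We give explicit values below.
\item The proof of their Lemma~2 also uses $k_nL(k_n)\gtrsim j_n\log n$. This amounts to the existence of $c_0>0$, free of $M_0$, such that
\begin{equation}\label{eq:L}
L(k_n)\ge c_0L(n)\qquad\text{for large }n.
\end{equation}
It is presented there as a consequence of slow variation, which it is not. We therefore state it explicitly; see Section~\ref{sec:counter}.
\end{itemize}
\end{rem}

\subsection{Results}

\begin{thm}\label{thm:main}
Assume \cond1--\cond5 with $Q\ge2+1/\alpha$, and put
\[
c_2=j_0(a+H_1+2+2^\alpha G_2G_5).
\]
For $M$ large enough and all large $n$,
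\begin{equation}\label{eq:bound}
\E_0\Pi(\Sc_n(M)|X^n)\le 2u_n^{-m/2}+3e^{-u_n}+e^{(c_2+6)u_n}\,\pi(k>k_n).
\end{equation}
If (\ref{eq:L}) holds and $M_0\ge8(c_2+7)/(bc_0j_0)$, the last term is at most $e^{-u_n}$, so that
\begin{equation}\label{eq:rate}
\E_0\Pi\Big(\bt:\ d_n^2(\bt,\bt_0)\ge M\frac{\log n}{L(n)}\epsilon_n^2\,\Big|\,X^n\Big)
=\mathcal O\big((n\epsilon_n^2)^{-m/2}\big)\longrightarrow0.
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{app:thm}.
\end{proof}

Equation (\ref{eq:rate}) is the conclusion of Theorem~1 of AGR. Their bound on the posterior loss follows at once.

\begin{cor}
In the setting of (\ref{eq:rate}), suppose that $d_n\le D$ and $u_n^{-m/2}=\mathcal O(\epsilon_n^2)$. Then $\E_0\int d_n^2(\bt,\bt_0)\,d\Pi(\bt|X^n)=\mathcal O(v_n/n)$.
\end{cor}
\begin{proof}
Integrate $d_n^2(\bt,\bt_0)\le Mv_n/n+D^2\,\ind(\bt\in\Sc_n(M))$.
\end{proof}

\subsection{Examples}

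Condition (\ref{eq:L}) is automatic when $L$ is constant, as for a geometric prior on $k$. It also holds when $L=\log^t$ with $0<t\le1$ and $j_n\ge n^\gamma$ for some $\gamma>0$: since $k_n\ge j_n$, one can take $c_0=\gamma^t$. This covers the Poisson prior at the Sobolev rates $\epsilon_n\asymp(\log n/n)^{\beta/(2\beta+1)}$, which is the case used in all the applications of AGR.

\section{A counterexample at nearly parametric rates}\label{sec:counter}

When $n\epsilon_n^2$ grows more slowly than every power of $n$, Condition (\ref{eq:L}) can fail, and the conclusion can fail with it.

\begin{prop}\label{prop:counter}
Let $L=\log$ and $\epsilon_n=\log n/\sqrt n$. There are models, metrics $d_n$, a fixed $\bt_0$ and a fixed sieve prior with $\tau_j=1$ such that \cond1--\cond5 hold for all $m$, $M_0$ and $Q$, and yet
\[
\E_0\Pi(\bt:\ d_n(\bt,\bt_0)=1\,|\,X^n)\longrightarrow1.
\]
\end{prop}
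\begin{proof}
See Appendix~\ref{app:prop}.
\end{proof}

\begin{rem}
The remedy is a larger sieve. The proof of (\ref{eq:bound}) uses $k_n$ and $v_n$ only through $k_n\le n^2$, $k_n\log n\lesssim v_n$ and $u_n\le v_n$. For $L=\log$, one can thus take $k_n=\lfloor M_0u_n/\log u_n\rfloor$ and $v_n=u_n\log n/\log u_n$. Then $k_nL(k_n)\sim M_0u_n$, so the last term of (\ref{eq:bound}) is negligible for large $M_0$, by (\ref{eq:pitail}) below. If \cond3 and \cond4 hold on this sieve, (\ref{eq:rate}) holds with $\log(n\epsilon_n^2)$ in place of $L(n)$. \citet{SG} likewise state their condition on the dimension in terms of the logarithm of the sieve size.
\end{rem}

\appendix
\section{Appendix}

\subsection{One lemma}

\begin{lem}\label{lem:main}
Let $A,S\subseteq\Theta$ be measurable with $\Pi(A)>0$, let $\phi$ be a test, and let $T>0$. If $P_0(p_0>Tp_{\bt})\le\eta$ for every $\bt\in A$, then
\[
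\E_0\Pi(S|X^n)\le\E_0\phi+\eta+\frac T{\Pi(A)}\int_S\E_{\bt}(1-\phi)\,d\Pi(\bt).
\]
\end{lem}
\begin{proof}
Let $h=(1-\phi)\,\Pi(S|\,\cdot\,)$, so that $0\le h\le1$ and $\Pi(S|\,\cdot\,)\le\phi+h$. Splitting the sample space according to whether $p_0>Tp_{\bt}$ gives
\[
\E_0h\le\eta+T\,\E_{\bt}h,\qquad\bt\in A.
\]
Average this over $A$ with respect to $\Pi$. By Fubini's theorem and (\ref{eq:bayes}),
\[
\int_A\E_{\bt}h\,d\Pi(\bt)\le\int_\Theta\E_{\bt}h\,d\Pi(\bt)=\int_S\E_{\bt}(1-\phi)\,d\Pi(\bt).\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm:main}}\label{app:thm}

\begin{proof}
Throughout, $n$ is large. Write $u=u_n$, $v=v_n$, $S=\Sc_n(M)$ and $F=\Theta_{k_n}(Q)$. Note that $u\le v$, $u=o(n)$ and $k_n\log n\le M_0j_0v$. Potter's inequality \citep[Theorem 1.5.6]{BGT} provides $x_0$ such that
\begin{equation}\label{eq:potter}
L(y)\ge\tfrac12(x/y)^{1/2}L(x),\qquad y\ge x\ge x_0.
\end{equation}
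In particular $L(n)\gtrsim n^{-1/2}$, so $k_n\le n^2$. We bound the terms of Lemma~\ref{lem:main} with $A=\Ac_n$ and $T=e^{6u}$.

\medskip\noindent\emph{The likelihood ratio.}
Let $\bt\in\Ac_n$. By \cond1, \cond2 and Markov's inequality, each of the events $\{Z>2u\}$ and $\{|Z_{\bt}-\kappa_{\bt}|>u\}$ has $P_0$-probability at most $u^{-m/2}<1/2$. Also $P_0(|Z_{\bt}|>2u)\le1/2$. Some sample point therefore has both $|Z_{\bt}-\kappa_{\bt}|\le u$ and $|Z_{\bt}|\le2u$, which forces $\kappa_{\bt}\le3u$. Outside the first two events, $\log(p_0/p_{\bt})=Z+Z_{\bt}\le6u$. We may thus take $\eta=2u^{-m/2}$.

\medskip\noindent\emph{The mass of $\Ac_n$.}
Let $y_j=\theta_{0j}/\tau_j$ and $\delta=n^{-H_1-1}$. If $k=j_n$ and $|Y_j-y_j|\le\delta$ for all $j\le j_n$, then $\|\bt-\bt_{0j_n}\|_2\le\tau_0\sqrt{j_n}\,\delta\le n^{-H_1}$. Since $(|y_j|+1)^\alpha\le2^\alpha(1+|y_j|^\alpha)$, Condition \cond5 gives
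\begin{equation}\label{eq:mass}
\Pi(\Ac_n)\ge e^{-aj_nL(j_n)}\prod_{j\le j_n}2\delta G_1e^{-2^\alpha G_2(1+|y_j|^\alpha)}\ge e^{-c_2u},
\end{equation}
where we used $L(j_n)\le\log n$ and $j_n\log n\le j_0u$.

\medskip\noindent\emph{The mass outside $F$.}
If $k\le k_n$ and $|Y_j|\le n^{1/\alpha}$ for all $j\le k_n$, then $\|\bt\|_2\le\tau_0n^{1+1/\alpha}\le n^Q$. By \cond5, each event $\{|Y_j|>n^{1/\alpha}\}$ has probability $\mathcal O(e^{-G_4n/2})$. As $k_n\le n^2$ and $u=o(n)$, a union bound gives
\begin{equation}\label{eq:tail}
\Pi(F^c)\le\pi(k>k_n)+e^{-(c_2+7)u}.
\end{equation}
Both (\ref{eq:mass}) and (\ref{eq:tail}) persist under truncation. Indeed, on the box used for (\ref{eq:mass}) we have $\sum_j|\theta_j|\le r_1/2+\tau_0j_n\delta\le r_1$, so conditioning only increases its mass. Moreover $\|\bt\|_2\le r_1\le n^Q$ almost surely under the truncated prior.

\medskip\noindent\emph{The test.}
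Tile $\R^{k_n}$ with cubes of side $n^{-H}$, where $H=1+(2D_1+1)/D_2$. In each cube that meets $S\cap F$, choose a point $\bt_1\in S\cap F$. Let $\phi$ be the maximum of the tests $\phi_{\bt_1}$ of \cond4, with $\phi=0$ if there are none. The number of points is at most
\[
(2n^{Q+H}+2)^{k_n}\le e^{c_3v},\qquad c_3=(Q+H+1)M_0j_0.
\]
If $\bt\in S\cap F$ lies in the cube of $\bt_1$, then $\|\bt-\bt_1\|_2\le n^{1-H}$, and \cond3 gives
\[
d_n(\bt,\bt_1)\le D_0/n<\zeta n^{-1/2}\le\zeta\, d_n(\bt_0,\bt_1).
\]
Hence, by \cond4, as soon as $c_1M\ge\max(c_3+1,c_2+7)$,
\begin{equation}\label{eq:test}
\E_0\phi\le e^{(c_3-c_1M)v}\le e^{-u},\qquad
\sup_{\bt\in S\cap F}\E_{\bt}(1-\phi)\le e^{-c_1Mv}\le e^{-(c_2+7)u}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Split the integral in Lemma~\ref{lem:main} between $F$ and $F^c$. By (\ref{eq:mass}), (\ref{eq:tail}) and (\ref{eq:test}),
\[
\E_0\Pi(S|X^n)\le e^{-u}+2u^{-m/2}+e^{(c_2+6)u}\big(2e^{-(c_2+7)u}+\pi(k>k_n)\big),
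\]
which is (\ref{eq:bound}). Finally, (\ref{eq:potter}) shows that $kL(k)\ge k_nL(k_n)/2$ for $k>k_n$, and that $\sum_ke^{-bkL(k)/2}$ converges. Therefore
\begin{equation}\label{eq:pitail}
\pi(k>k_n)\le e^{-bk_nL(k_n)/4}\sum_{k>k_n}e^{-bkL(k)/2}\le e^{-bk_nL(k_n)/4}.
\end{equation}
Under (\ref{eq:L}) we have $k_nL(k_n)\ge c_0M_0j_0u/2$. For the stated $M_0$ this gives $\pi(k>k_n)\le e^{-(c_2+7)u}$, and (\ref{eq:rate}) follows.
\end{proof}

\subsection{Proposition \ref{prop:counter}}\label{app:prop}

\begin{proof}
Take $\Theta=l^2$, $\theta_{0j}=e^{-j}$, $\pi(k)\propto k^{-k}$, $g$ standard Gaussian, $\tau_j=1$ and $j_0=1$. Then \cond5 holds, $j_n=\lfloor\log n\rfloor$ and $k_n\le M_0\log n$. With $\ell_n=\lfloor(\log n)^{3/2}\rfloor$, set
\[
U_n=\{\bt:\|\bt-\bt_0\|_2\le n^{-1/2}\},\qquad W_n=\Theta_{\ell_n}\setminus\Theta_{\ell_n-1}.
\]
Under $P_{\bt}$, let $X^n=0$ if $\bt\in U_n\cup W_n$, and $X^n=1$ otherwise. Let $d_n(\bt,\bt')=1$ if exactly one of $\bt,\bt'$ lies in $W_n$, and $d_n(\bt,\bt')=\min(1,\|\bt-\bt'\|_2)$ otherwise. This is a metric.

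Let $n$ be large and $H_1=1$. Since $\|\bt_0-\bt_{0j_n}\|_2\le2/n$, we have $\Ac_n\subset U_n$. All the quantities in \cond1 and \cond2 therefore vanish. Condition \cond3 holds because $\Theta_{k_n}$ does not meet $W_n$. For \cond4, take $\zeta=1/2$ and $c_1=(\log2)/4$. Let $\bt_1\in\Theta_{k_n}(Q)$ and $r=d_n(\bt_0,\bt_1)$. If $r<2n^{-1/2}$, the constant test $1/2$ is sufficient. Otherwise, every $\bt$ with $d_n(\bt,\bt_1)<r/2$ lies outside $U_n\cup W_n$, and the test $X^n$ makes no error.

Under $P_0$, the posterior is $\Pi$ conditioned on $U_n\cup W_n$. On the one hand,
\[
\Pi(W_n)=\pi(\ell_n)=\exp(-o(\log^2n)).
\]
On the other hand, let $s_n=\lfloor(\log n)/4\rfloor$. For $\bt\in U_n$, each $\theta_j$ with $j\le s_n$ lies in a fixed interval of length $2n^{-1/2}$ that does not contain $0$. Since $g\le1/2$,
\[
\Pi(U_n)\le n^{-s_n/2}=\exp\big(-(\tfrac18+o(1))\log^2n\big).
\]
The posterior mass of $W_n$ thus tends to $1$, while $d_n(\bt,\bt_0)=1$ on $W_n$.
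\end{proof}

\end{document}
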